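\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations*}{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\wall}[3]{%
\begin{tikzpicture}[baseline=-0.5ex,scale=0.55,>=stealth]
\fill[gray!25] (-1,-.75) rectangle (.4,.75);
\draw[->] (.4,-.75)--(.4,.75);
#1
\node at (.7,.3) {$\scriptstyle #2$};
\node at (.7,-.3) {$\scriptstyle #3$};
\end{tikzpicture}}

\title{A short proof of the Chebyshev--Frobenius embedding\\ of stated skein algebras at roots of unity}
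\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korinman and Quesney proved that the center of the stated skein algebra of a punctured surface, at a root of unity of odd order, contains a canonical copy of the stated skein algebra at $+1$. We give a short proof of their theorem, including the case of closed surfaces due to Bonahon and Wong. The two ways of cutting a strand at the boundary satisfy a $q$-Weyl relation, and this reduces the problem to a three-term recurrence. The only theorem of skein theory that we quote is L\^e's basis theorem.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact oriented surface and let $\cP\subset\Sigma$ be a finite set meeting every boundary circle. The pair $\bS=(\Sigma,\cP)$ is a \textit{punctured surface}, and the components of $\partial\Sigma\setminus\cP$ are its \textit{boundary arcs}. As in \cite{KQ}, we call $\bS$ \textit{closed} if $\partial\Sigma=\emptyset$ and \textit{open} otherwise. L\^e \cite{Le18} attached to $\bS$ and to an invertible scalar $\omega$ the stated skein algebra $\Sk_\omega(\bS)$. When $\omega$ is a root of unity of odd order, this algebra has a large central subalgebra. Its action on an irreducible representation defines the classical shadow of that representation. Our aim is to construct this subalgebra directly from the skein relations.

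\subsubsection*{Historical background}

\textit{Closed surfaces.} Bonahon and Wong \cite{BW} discovered that threading a Chebyshev polynomial along links embeds the classical skein algebra in the skein algebra at a root of unity. Their proof is a computation with the quantum trace. L\^e \cite{Le15} then gave a skein-theoretic proof, and L\^e and Paprocki \cite{LP} gave one based on quantum tori. The shortest proof we know is that of Higgins and Tambe \cite{HT}. It treats links, and rests on Jones--Wenzl projectors at roots of unity and on skein versions of Steinberg's tensor product formula.

\medskip\noindent
\textit{Open surfaces.} Korinman and Quesney \cite{KQ} extended the embedding to stated skein algebras. They construct it on the bigon and the triangle from presentations, and glue along a triangulation by means of an exact sequence. They then check invariance under flips and under adding punctures, and finally compute the images of arcs and curves. Bloomquist and L\^e \cite{BL} treated all roots of unity and all marked $3$-manifolds, working with the splitting morphism and the quantum group $\mathcal{O}_q[\SL_2]$. Wang \cite{Wa} constructed the $\SL_n$ analogue for manifolds with a marking by taking parallel copies of arcs. Kim, L\^e and Wang \cite{KLW} computed its value on closed curves, using the representation theory of quantum groups.

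\subsubsection*{Main results}

Let $T_N$ be the monic polynomial with $T_N(z+z^{-1})=z^N+z^{-N}$. For a stated arc $\alpha_{\varepsilon\varepsilon'}$, let $\alpha^{(N)}_{\varepsilon\varepsilon'}$ be the stated tangle formed by $N$ copies of it, pushed off one another along the framing. We prove the following theorem, which is \cite[Theorem 1.2]{KQ}.

\begin{theorem}\label{main}
Let $\bS$ be any punctured surface, let $N\geq1$ be odd and let $\omega$ be a primitive $N$-th root of unity. There is a unique algebra morphism
$$j_{\bS}:\Sk_{+1}(\bS)\longrightarrow\Sk_\omega(\bS)$$
such that $j_{\bS}(\gamma)=T_N(\gamma)$ for every closed curve $\gamma$ and $j_{\bS}(\alpha_{\varepsilon\varepsilon'})=\alpha^{(N)}_{\varepsilon\varepsilon'}$ for every stated arc $\alpha_{\varepsilon\varepsilon'}$. It is injective and its image is central.
\end{theorem}

The ground ring $\cR$ is any commutative unital ring, and \textit{primitive} means that $\omega$ is a root of the $N$-th cyclotomic polynomial. In an integral domain this holds for every element of order $N$; see Remark \ref{rem_ring} for other rings.

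Here is the idea. One of the defining relations cuts a strand at the boundary and writes it as a sum of two terms, which we call $x$ and $y$. Cutting $n$ parallel strands gives $(x+y)^n$. A two-line computation shows that, with $q=\omega^{-4}$,
$$xy=q^2yx+(1-q^2)\lambda,$$
where $\lambda=0$ if the strand lies on an arc and $\lambda=1$ if it lies on a closed component. This relation forces $x^N+y^N$ to equal $(x+y)^N$ in the first case and $T_N(x+y)$ in the second. So threading is compatible with cutting. We may then cut any tangle into arcs and move any crossing to the boundary, where the Kauffman relation and centrality are easy to see. No triangulation, splitting morphism, quantum group, quantum torus or Jones--Wenzl projector is needed.

Several ingredients are known. Defining the map by threading and checking the relations is the plan of \cite{BW,BL}, and working with cabled arcs near a marking is the method of \cite{Wa}. Lemma \ref{lem_transparent} is the familiar transparency of cabled arcs (see \cite{BL,Wa}, and \cite{HT} for the same expansion of crossings). Closed curves are also studied by adding a boundary arc in \cite{KLW}. Proposition \ref{prop_weyl} combines the $q$-binomial theorem with a form of the ``miraculous cancellation'' $T_N(a+d)=a^N+d^N$ of \cite{BW,Bo,KQ,BL}. We prove it with the classical normal ordering formula for continuous $q$-Hermite polynomials (see \cite{BKS,Ci}). What we have not found in the literature is the argument of Lemma \ref{lem_cut}, which reads the $q$-Weyl relation off the boundary relation for arcs and closed components at once, and the short route from there to the whole theorem.

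\subsubsection*{Plan of the paper}

Section 2 recalls the stated skein algebra and defines threading. Section 3 proves a cutting lemma and a transparency lemma, and deduces Theorem \ref{main}. The appendix contains the one algebraic computation. The other theorems of \cite{KQ}, on the image of the splitting morphism and on character varieties, are neither used nor reproved.

\begin{notations*}
We set $A:=\omega^{-2}$ and $q:=\omega^{-4}$. Throughout, $N$ and $\omega$ are as in Theorem \ref{main}, so that $\omega^N=A^N=q^N=1$.
\end{notations*}

\section{Stated skein algebras}

\subsection{Definitions and general properties}

A \textit{stated tangle} is a compact framed $1$-manifold properly embedded in $(\Sigma\setminus\cP)\times(0,1)$, with a sign, or \textit{state}, at each endpoint. The framing is vertical at the endpoints, and endpoints over the same boundary arc have distinct heights. Isotopies preserve these conditions.

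We represent tangles by diagrams with vertical framing in which the heights of the endpoints increase along the orientation of $\partial\Sigma$. Every isotopy class has such a diagram, since endpoints can slide along their boundary arc. We draw the boundary arc on the right, oriented upwards, and use four local pictures:
$$
E(\mu,\nu)=\wall{\draw[very thick] (-1,.3)--(.4,.3) (-1,-.3)--(.4,-.3);}{\mu}{\nu},\qquad
U=\wall{\draw[very thick] (-1,.3)--(-.4,.3) arc (90:-90:.3)--(-1,-.3);}{}{},\qquad
V(\mu,\nu)=\wall{\draw[very thick] (.4,.3)--(-.2,.3) arc (90:270:.3)--(.4,-.3);}{\mu}{\nu},
$$
$$
X^+(\mu,\nu)=\wall{\draw[very thick] (-1,.3)--(.4,-.3) (-1,-.3)--(-.51,-.09) (-.09,.09)--(.4,.3);}{\mu}{\nu}.
$$
In words, $E$ shows two parallel ends, $U$ a cap facing the boundary, $V$ a trivial arc and $X^+$ two crossed ends. The upper state is always $\mu$. We write $X^-(\mu,\nu)$ for $X^+(\mu,\nu)$ with the crossing switched. An identity between local pictures refers to diagrams that agree outside the picture.

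\begin{definition}[\cite{Le18}]
The \textit{stated skein algebra} $\Sk_\omega(\bS)$ is the $\cR$-module spanned by isotopy classes of stated tangles, subject to the relations
\begin{gather}
L_\times=A\,L_0+A^{-1}L_\infty,\label{cross}\\
\bigcirc=-q-q^{-1},\qquad V(+,+)=V(-,-)=0,\qquad V(+,-)=\omega,\label{trivial}\\
U=\omega^{-1}E(-,+)-\omega^{-5}E(+,-).\label{cut}
\end{gather}
Here $L_0$ and $L_\infty$ are the positive and negative smoothings of a crossing of $L_\times$, and $\bigcirc$ is a trivial circle. The product $LL'$ places $L$ above $L'$. Replacing $\omega$ by $1$ everywhere defines $\Sk_{+1}(\bS)$.
\end{definition}

Applying \eqref{cut} to a trivial circle gives $V(-,+)=-\omega^5$. Thus $V(\mu,\nu)=C^\mu_\nu$, where
$$C^+_+=C^-_-=0,\qquad C^+_-=\omega,\qquad C^-_+=-\omega^5.$$
By \eqref{cross} we have $X^\pm(\mu,\nu)=A^{\pm1}E(\mu,\nu)+A^{\mp1}C^\mu_\nu\,U$. Substituting \eqref{cut} gives the height exchange formulas of \cite{Le18}:
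\begin{equation}\label{exchange}
\begin{gathered}
X^\pm(\mu,\mu)=A^{\pm1}E(\mu,\mu),\\
X^+(+,-)=A^{-1}E(-,+),\qquad X^-(-,+)=A\,E(+,-).
\end{gathered}
\end{equation}
So, for each pair of states, at least one of $X^+(\mu,\nu)$ and $X^-(\mu,\nu)$ equals $A^{\pm1}E(\nu,\mu)$.

A diagram is \textit{simple} if it has no crossing, no circle bounding a disc in $\Sigma\setminus\cP$, and no arc that can be pushed into a boundary arc. \textit{Closed curves} and \textit{stated arcs} in Theorem \ref{main} are the connected simple diagrams. A state is \textit{increasing} if, along each boundary arc, all the signs $-$ come before all the signs $+$. Let $\cB$ be the set of isotopy classes of simple diagrams with increasing states, the empty diagram included.

\begin{theorem}[{\cite[Theorem 2.8]{Le18}}]\label{basis}
For every commutative unital ring $\cR$ and every invertible value of the parameter, $\cB$ is a basis of the stated skein algebra.
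\end{theorem}

\subsection{Threading}

\begin{definition}
Write $T_N(t)=\sum_kc_kt^k$. For a stated tangle $L$, define $\Phi(L)\in\Sk_\omega(\bS)$ as follows. Replace each arc of $L$ by $N$ parallel copies carrying its states. Replace each closed component by $\sum_kc_k\cdot(k\text{ parallel copies})$. All copies are taken along the framing, and the result is expanded multilinearly.
\end{definition}

Clearly $\Phi(L)$ depends only on the isotopy class of $L$, and
\begin{equation}\label{mult}
\Phi(\emptyset)=1,\qquad\Phi(LL')=\Phi(L)\Phi(L').
\end{equation}
A \textit{cable} of a component of a diagram consists of parallel copies drawn side by side in the surface. In the cable of an arc, each copy carries the states of that arc. A \textit{turnback} is a cap joining two neighboring strands of a cable.

\begin{lemma}\label{lem_cable}
\begin{enumerate}
\item One can compute $\Phi(L)$ from any diagram of $L$, using cables as the parallel copies.
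\item Suppose that part of the cable of an arc runs from some place in a diagram to the boundary. If two of its strands are joined by a turnback at that place, then the diagram is zero in $\Sk_\omega(\bS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The copies of a component lie on a vertical band. Rotate this band about its core until it is almost horizontal. We obtain the cable, except that in a group of $N$ endpoints the heights may decrease along the boundary. Sliding these endpoints into increasing order creates a half twist. It has $N(N-1)/2$ crossings of the same sign, between ends with equal states. By \eqref{exchange}, removing them costs $A^{\pm N(N-1)/2}$, which is $1$ because $N$ is odd.

(2) The two strands bound a thin band that is disjoint from the rest of the tangle. Pushing the turnback along this band to the boundary produces $V(\varepsilon,\varepsilon)=0$.
\end{proof}

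\section{The center at odd roots of unity}

\subsection{Cutting a threaded strand}

The following identity is proved in Appendix A.

\begin{proposition}\label{prop_weyl}
Let $\lambda\in\{0,1\}$, and set $P_0(t):=t^N$ and $P_1(t):=T_N(t)$. If two elements $x,y$ of an $\cR$-algebra satisfy $xy=q^2yx+(1-q^2)\lambda$, then
$$P_\lambda(x+y)=x^N+y^N.$$
\end{proposition}

It implies that $\Phi$ respects relation \eqref{cut} of $\Sk_{+1}(\bS)$.

\begin{lemma}\label{lem_cut}
One has $\Phi(U)=\Phi(E(-,+))-\Phi(E(+,-))$.
\end{lemma}

\begin{proof}
Let $K$ be the component containing the cap $U$. Set $\lambda=0$ if $K$ is an arc and $\lambda=1$ if $K$ is closed. Thread all the other components as in the definition of $\Phi$. They stay unchanged during the proof.

Let $w=w_1\cdots w_n$ be a word in two letters $x,y$. The $n$-strand cable of $K$ has $n$ nested caps facing the boundary, which we number from the outermost to the innermost. For $i=1,\dots,n$ in turn, replace the $i$-th cap by
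$$\omega^{-1}E(-,+)\ \text{ if }w_i=x,\qquad-\omega^{-5}E(+,-)\ \text{ if }w_i=y.$$
Going down the boundary arc, we now meet the upper ends of the copies $1,\dots,n$, and then the lower ends of the copies $n,\dots,1$. Call the resulting element $\langle w\rangle\in\Sk_\omega(\bS)$, and extend $\langle\cdot\rangle$ linearly to the free algebra on $x$ and $y$. By \eqref{cut}, $\langle(x+y)^n\rangle$ is the uncut $n$-strand cable. Since $\omega^N=1$ and $N$ is odd, we get
$$\langle P_\lambda(x+y)\rangle=\Phi(U),\qquad\langle x^N\rangle=\Phi(E(-,+)),\qquad\langle y^N\rangle=-\Phi(E(+,-)).$$
By Proposition \ref{prop_weyl}, it suffices to show that $\langle\cdot\rangle$ vanishes on the two-sided ideal generated by $xy-q^2yx-(1-q^2)\lambda$. In other words, we need
\begin{equation}\label{weyl}
\langle u\,xy\,v\rangle-q^2\langle u\,yx\,v\rangle=(1-q^2)\lambda\,\langle uv\rangle\qquad\text{for all words }u,v.
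\end{equation}

The two middle letters correspond to two neighboring copies of $K$. Their upper ends are adjacent, and so are their lower ends. Write $[F\,|\,G]$ for the element with picture $F$ at the upper pair and picture $G$ at the lower pair, the other copies being cut and weighted according to $u$ and $v$. Then
$$\langle u\,xy\,v\rangle=-\omega^{-6}\,[E(-,+)\,|\,E(-,+)],\qquad\langle u\,yx\,v\rangle=-\omega^{-6}\,[E(+,-)\,|\,E(+,-)].$$
Relation \eqref{cut} reads $E(-,+)=q\,E(+,-)+\omega U$. Applying it to the upper pair and then to the lower pair, we find that the left side of \eqref{weyl} equals
$$-\omega^{-5}\Big([U\,|\,E(-,+)]+q\,[E(+,-)\,|\,U]\Big).$$
If $K$ is an arc, both terms vanish by Lemma \ref{lem_cable}(2). If $K$ is closed, push the turnback $U$ once around $K$. The two copies shrink to a trivial arc joining the other pair of ends, and the remaining copies form $\langle uv\rangle$. We obtain
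$$-\omega^{-5}\big(C^-_++q\,C^+_-\big)\langle uv\rangle=(1-q^2)\langle uv\rangle.$$
This proves \eqref{weyl}.
\end{proof}

On a connected open surface, any point of a tangle can be dragged to a boundary arc so as to form a cap $U$. We say that we \textit{cut} the tangle at that point when we then apply Lemma \ref{lem_cut}. Tangles that agree outside a local picture can be cut simultaneously at any point outside it.

\subsection{Transparency of cabled arcs}

\begin{lemma}\label{lem_transparent}
Suppose that a diagram contains the $N$-strand cable of an arc, and that a strand $s$ not belonging to this cable passes over or under it, making $N$ consecutive crossings. The following moves do not change its class in $\Sk_\omega(\bS)$.
\begin{enumerate}
\item Switching the $N$ crossings.
\item Removing the $N$ crossings, if $s$ and the cable both end on the boundary just after them. The end of $s$ and the ends of the cable exchange places and keep their states.
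\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand the $N$ crossings by \eqref{cross}. If two consecutive crossings are smoothed differently, the piece of $s$ between them becomes a turnback on one side of $s$, and the term vanishes by Lemma \ref{lem_cable}(2). Only the two constant smoothings remain. Their coefficients $A^N$ and $A^{-N}$ both equal $1$, whether $s$ passes over or under.

(2) All the ends of the cable have the same state. By (1), we may therefore choose the sign of the crossings so that one formula of \eqref{exchange} applies to each of them in turn, starting from the boundary. The total factor is $A^{\pm N}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We show that $\Phi$ respects the defining relations of $\Sk_{+1}(\bS)$ and takes central values. By \eqref{mult}, it then induces an algebra morphism $j_{\bS}$ with central image and with the required values on closed curves and stated arcs. A disjoint union of surfaces gives the tensor product of the algebras, so in Steps 1 to 4 we assume that $\Sigma$ is connected. Step 5 proves injectivity and uniqueness.

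\paragraph{Step 1: trivial components.}
The image of a trivial circle is $T_N(-q-q^{-1})=-q^N-q^{-N}=-2$. The cable of $V(\mu,\nu)$ consists of $N$ nested trivial arcs, so its value is $c^\mu_\nu:=(C^\mu_\nu)^N$. Explicitly,
$$c^+_+=c^-_-=0,\qquad c^+_-=1,\qquad c^-_+=-1.$$
Thus $\Phi$ respects the relations \eqref{trivial} of $\Sk_{+1}(\bS)$. It respects \eqref{cut} by Lemma \ref{lem_cut}.

\paragraph{Step 2: the crossing relation on open surfaces.}
Let $\bS$ be open. We must prove that
\begin{equation}\label{goal}
\Phi(L_\times)=\Phi(L_0)+\Phi(L_\infty).
\end{equation}
By an isotopy, move the small ball in which the three tangles differ next to a boundary arc. Bend the two legs on its right side, one upwards and one downwards, into caps facing the boundary. Cut both caps in all three tangles. The two legs now have adjacent ends, with some states $\mu,\nu$. So it suffices to prove \eqref{goal} when $L_\times=X^\pm(\mu,\nu)$. The two smoothings are then $E(\mu,\nu)$ and the union of $U$ with $V(\mu,\nu)$. By Step 1, the identity to be proved follows from the two equalities
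$$\Phi(X^\pm(\mu,\nu))=\Phi(E(\nu,\mu))=\Phi(E(\mu,\nu))+c^\mu_\nu\,\Phi(U).$$
The second one is trivial if $\mu=\nu$, and is Lemma \ref{lem_cut} if $\mu\neq\nu$. For the first one, we may assume that the two ends belong to different arcs: otherwise we cut their common arc at a point outside the picture, in both diagrams. Now apply Lemma \ref{lem_transparent}(2) to the cable of one arc and to each of the $N$ copies of the other in turn. This removes all $N^2$ crossings and leaves $\Phi(E(\nu,\mu))$.

\paragraph{Step 3: centrality on open surfaces.}
Let $\bS$ be open and let $L,L'$ be stated tangles. We show that
\begin{equation}\label{central}
\Phi(L)\,L'=L'\,\Phi(L).
\end{equation}
After cutting, we may assume that $L$ consists of arcs. Choose diagrams in general position such that, on each boundary arc, the endpoints of $L$ come after those of $L'$. Drawing the cables of $L$ over $L'$ gives a diagram of $\Phi(L)L'$. To get a diagram of $L'\Phi(L)$, draw $L'$ over the cables and then slide the endpoints of $L'$ past theirs. This creates crossings next to the boundary. Lemma \ref{lem_transparent}(2) removes them, and Lemma \ref{lem_transparent}(1) switches the other crossings between $L'$ and the cables. This turns the second diagram into the first.

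\paragraph{Step 4: closed surfaces.}
Let $\bS$ be closed, possibly without punctures. The links occurring in an instance of \eqref{goal} or \eqref{central} can be assumed to avoid a small disc $D\subset\Sigma\setminus\cP$. Let $\bS^\bullet$ be obtained by adding a puncture at the center of $D$. Let $\bS^\circ$ be the open surface obtained by removing the interior of $D$ and placing one puncture on $\partial D$. There are natural algebra morphisms
$$\Sk_\omega(\bS^\circ)\longleftarrow\Sk_\omega(\bS^\bullet)\longrightarrow\Sk_\omega(\bS),$$
each sending a link to the same link. The left one sends distinct basis elements to distinct basis elements, so it is injective by Theorem \ref{basis}. Our identity holds in $\Sk_\omega(\bS^\circ)$ by Steps 2 and 3. Hence it holds in $\Sk_\omega(\bS^\bullet)$, and therefore in $\Sk_\omega(\bS)$.

\paragraph{Step 5: injectivity and uniqueness.}
Now $\bS$ is arbitrary. For $b\in\cB$, let $b^{(N)}$ be the diagram obtained by replacing every component of $b$ by its $N$-strand cable. It is simple and its state is increasing, so $b^{(N)}\in\cB$. The map $b\mapsto b^{(N)}$ is injective. Indeed, an element of $\cB$ is determined by the number of its components in each isotopy class and by the number of signs $+$ on each boundary arc, and all these numbers are multiplied by $N$. Since $T_N$ is monic of degree $N$,
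$$j_{\bS}(b)=b^{(N)}+\big(\text{a combination of elements of $\cB$ with fewer closed components}\big).$$
Given a nonzero element $\sum_br_b\,b$, choose $b$ with $r_b\neq0$ having as many closed components as possible. The coefficient of $b^{(N)}$ in the image is then $r_b$. By Theorem \ref{basis}, $j_{\bS}$ is injective.

Finally, in $\Sk_{+1}(\bS)$ the formulas \eqref{cross} and \eqref{exchange} give $X^\pm(\mu,\nu)=E(\nu,\mu)$ for all states. So every element of $\cB$ equals the product of its components. Closed curves and stated arcs therefore generate $\Sk_{+1}(\bS)$, and $j_{\bS}$ is unique. \qed

\begin{remark}\label{rem_ring}
When $\cR$ has zero divisors, it is not enough that $\omega$ has multiplicative order $N$. Take $\cR=\mathbb{C}\times\mathbb{C}$ and $\omega=(1,e^{2\pi i/3})$. For the bigon, whose algebra at $+1$ is $\mathbb{C}[\SL_2]$ by \cite{Le18}, the first factor of $j_{\bS}$ would be an endomorphism cubing the four matrix entries. This is incompatible with the relation $ad-bc=1$.
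\end{remark}

\appendix
\section{Proof of Proposition \ref{prop_weyl}}

Put $Q:=q^2$. Let $\qb{n}{k}$ be the Gaussian binomial coefficient, an integer polynomial evaluated at $Q$, which is zero unless $0\leq k\leq n$. The product formula for these polynomials gives
$$\qb{n+1}{k}=Q^k\qb{n}{k}+\qb{n}{k-1},\qquad(1-Q^k)\qb{n}{k}=(1-Q^n)\qb{n-1}{k-1}.$$
It also shows that, for $0<k<N$, the polynomial $\qb{N}{k}$ vanishes at the primitive complex $N$-th roots of unity, so it is divisible by the $N$-th cyclotomic polynomial. Since $N$ is odd, $Q=\omega^{-8}$ is a root of the latter. Hence $\qb{N}{k}=0$ in $\cR$ for $0<k<N$.

Set
$$h_n:=\sum_{k=0}^n\qb{n}{k}y^kx^{n-k},\qquad\text{so that}\quad h_0=1,\quad h_1=x+y,\quad h_N=x^N+y^N.$$
By induction on $k\geq1$, the relation between $x$ and $y$ gives $xy^k=Q^ky^kx+\lambda(1-Q^k)y^{k-1}$. Therefore, for $n\geq1$,
\begin{align*}
(x+y)h_n&=\sum_{k=0}^{n+1}\left(Q^k\qb{n}{k}+\qb{n}{k-1}\right)y^kx^{n+1-k}+\lambda\sum_{k=1}^n(1-Q^k)\qb{n}{k}y^{k-1}x^{n-k}\\
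&=h_{n+1}+\lambda(1-Q^n)h_{n-1}.
\end{align*}
It follows that $x^N+y^N=H(x+y)$ for a polynomial $H\in\cR[t]$ that depends only on $N$, $Q$ and $\lambda$, and not on $x$ and $y$.

If $\lambda=0$, the recurrence gives $H=t^N$. If $\lambda=1$, the commuting elements $x=z$ and $y=z^{-1}$ of $\cR[z^{\pm1}]$ satisfy the hypothesis. Thus $H(z+z^{-1})=z^N+z^{-N}$, that is, $H=T_N$. \qed

\end{document}
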